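\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\diag}{\mathop{\mathrm{diag}}\nolimits}

\begin{document}

\title{Force-extension relation of aligned semiflexible polymer networks\\ at arbitrary cross-link density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force-extension relation of a randomly cross-linked array of aligned polymers has been known only near the gelation transition, with bending rigidity omitted from the cross-link contribution. We derive it for all cross-link densities, bending rigidities and link stiffnesses. The result is exact for weakly bending chains in the limit of high areal density, and the derivation uses no replicas. It depends on the force $f_0$ at which the links were formed: they lengthen the bundle for $f<f_0$ and shorten it for $f>f_0$. Near the gel point we obtain a closed form, in which the known cubic law is one of two terms of the same order. The conjectured linear growth with cross-link density holds for hard links between flexible chains, and fails if the link compliance or the bending rigidity is nonzero. The stretching modulus of a dense semiflexible network grows as the $3/4$ power of the cross-link density for links of fixed stiffness, and as its cube for hard links.
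\end{abstract}
\maketitle

\section{Introduction}

Aligned, cross-linked filaments carry the tensile load in stress fibres, collagen fibrils and many synthetic materials. If the alignment is strong, each filament is a weakly bending wormlike chain \cite{MS}, whose extension is set by its transverse undulations. The effect of cross-links is well understood for two such chains, with exact results for one link \cite{BUZ,NB} and for regularly spaced links \cite{HWBZ}. The macroscopic random network was treated by Benetatos, Ulrich and Zippelius \cite{BUZ}, using the replica theory of Ref.~\cite{UZB}. For chains of length $L$ under a force $f$, with $D$ transverse directions and $\mu^2=1+\epsilon$ links of stiffness $g$ attached to each chain on average, they found a gain in relative extension
\begin{equation}\label{BUZ}
\frac{D\epsilon^3}{3}\,\frac{T}{fL+3f^2/g}.
\end{equation}
Their calculation sets the bending rigidity to zero and requires small $\epsilon$. For well cross-linked networks they conjectured a gain of order $\mu^2T/(fL)$. We know of no later result for the random network.

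We draw on several ideas from isotropic rubber elasticity. The modulus of a phantom network counts its independent loops \cite{Flory}, and replica theory gives the shear modulus at all cross-link densities \cite{UMGZ}. Localization lengths obey a cavity recursion \cite{Cavity}. A permanent network also remembers the state in which it was made, so the preparation and measurement ensembles must be distinguished \cite{DE,Xing}.

Here we compute the extension at force $f$ of a network formed at force $f_0$, with no restriction on cross-link density or bending rigidity. We begin with two chains and one link, where the thermal effect of the link and its frozen-in effect can be seen separately. We then give the result for the network and work out its limits, which correct Eq.~(\ref{BUZ}) and settle the conjecture. The derivations are in the Appendix.

\section{Model}

A chain with transverse displacement ${\bf r}(s)\in\mathbb R^D$ and bending rigidity $\kappa\ge0$ has energy and extension
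\begin{equation}
{\cal H}_0=\frac12\int_0^L\! ds\,\big(\kappa\,{\bf r}''^2+f\,{\bf r}'^2\big),\qquad z=L-\frac12\int_0^L\! ds\;{\bf r}'^2 .
\end{equation}
We set $k_B=1$ and take $f,f_0>0$. The ends slide on two planes, which they meet at right angles. The normal modes are $\psi_n=\sqrt{2/L}\cos q_ns$, with $q_n=\pi n/L$ and $n\ge1$, together with a constant mode. We write ${\bf r}={\bf c}+{\bf v}(s)$, where ${\bf c}$ is the centre of mass and ${\bf v}$ is the shape. Define
\begin{equation}
\Lambda_n=\kappa q_n^4+fq_n^2,\qquad b_n=\frac1{f+\kappa q_n^2},\qquad b_n^0=\frac1{f_0+\kappa q_n^2}.
\end{equation}
A free chain has $\langle z\rangle/L=1-\Delta_{MS}$, with the Marko--Siggia slack
\begin{equation}
\Delta_{MS}(f)=\frac{DT}{2L}\sum_{n\ge1}b_n=\frac{DT}{4fL}\big(\sqrt x\coth\sqrt x-1\big),\qquad x=\frac{fL^2}{\kappa}.
\end{equation}
We shall need the three kernels
\begin{equation}
R_w(s,s')=\sum_{n\ge1}\frac{w_n}{\Lambda_n}\,\psi_n(s)\psi_n(s'),\qquad w=1,\ b,\ b^0 .
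\end{equation}
Here $R\equiv R_1$ is the compliance of the shape. The other two satisfy $R_b=-\partial_fR$ and $(f_0-f)R_{b^0}=R(f)-R(f_0)$. For a signed measure $\nu$ on $[0,L]$, we write $R_w\{\nu\}=\iint R_w\,d\nu\,d\nu$.

\section{Toy model: one link formed under tension}

Take $D=1$ and two chains whose centres of mass are held a distance $d$ apart by their surroundings. Join them at height $s$ by a spring of stiffness $g$. Without the spring, their separation at that height is Gaussian with mean $d$ and variance $2TR(s,s)$. The spring therefore costs the free energy
\begin{equation}
\Delta F=\frac T2\ln(gk)+\frac{d^2}{2k},\qquad k(f)=\frac1g+2R(s,s).
\end{equation}
The gain in total extension is $-\partial_f\Delta F$. The first term lengthens the chains, because the link suppresses fluctuations. The second shortens them, because they have to bend towards each other.

A geometric term of the second kind was noticed in the two-chain model of Ref.~\cite{BUZ} and dropped for the network. Its size, however, is fixed by the way links form. At force $f_0$, a pair is linked with probability proportional to $e^{-\Delta F(f_0)/T}$. If $d$ is a priori uniform, linked pairs have $[d^2]=Tk(f_0)$, where $[\dots]$ is the disorder average. Hence
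\begin{equation}\label{toy}
-[\partial_f\Delta F]=\frac T2\,\frac{-k'(f)}{k(f)}\left(1-\frac{k(f_0)}{k(f)}\right).
\end{equation}
The two effects are of the same order, and they cancel at $f=f_0$.

\section{Randomly cross-linked network}

We place $N$ chains in a periodic cell of cross-section $A$. The energy is $\sum_i{\cal H}_0[{\bf r}_i]+{\cal H}_{\rm ev}+{\cal H}_{\rm Xlink}$, with
\begin{equation}
{\cal H}_{\rm ev}=\frac{\lambda A}{N}\sum_{i<j}\int_0^L\frac{ds}L\,\varphi\big({\bf r}_i(s)-{\bf r}_j(s)\big),\qquad
{\cal H}_{\rm Xlink}=\frac g2\sum_{e=1}^M\big({\bf r}_{i_e}(s_e)-{\bf r}_{j_e}(s_e)-{\bf t}_e\big)^2 .
\end{equation}
The function $\varphi$ is a normalized Gaussian of variance $a^2=T/g$, summed over periodic images. The lattice vector ${\bf t}_e$ labels the image to which link $e$ is attached, and for a permanent link it does not change. Chains are thus followed in the unfolded plane, and only the overall position of each cluster is confined to the cell.

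Let $Z=e^{-\Delta F/T}$ be the partition function relative to the melt without links. A set ${\cal C}_M$ of links has the Deam--Edwards weight \cite{DE} at the preparation force,
\begin{equation}\label{DE}
P({\cal C}_M)\propto\frac1{M!}\left(\frac{\mu^2A}{2N(2\pi a^2)^{D/2}}\right)^MZ({\cal C}_M;f_0),
\end{equation}
with ordered pairs $i_e\ne j_e$ and heights integrated with $ds_e/L$. Summing the joint weight of chains and links over ${\cal C}_M$ replaces $\lambda$ by $\lambda-\mu^2T$. We assume $\lambda\ge\mu^2T$, so that the repulsion at least balances the attraction due to the links.

The ensemble can then be generated in two steps. First draw configurations ${\bf r}^0_i$ from the melt with force $f_0$ and repulsion $\lambda-\mu^2T$. Then join each pair, through each image ${\bf t}$, at the Poisson rate
\begin{equation}\label{rate}
\frac{\mu^2A}{N(2\pi a^2)^{D/2}}\;e^{-({\bf r}_i^0(s)-{\bf r}^0_j(s)-{\bf t})^2/2a^2}\,\frac{ds}{L}.
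\end{equation}

We let $N\to\infty$ at fixed $A$. This limit of high areal density is the mean-field regime, which Ref.~\cite{BUZ} describes by a saddle point. We make no further approximation. The cross-link contribution to the extension is
\begin{equation}\label{def}
\Delta_{XL}=-\frac1L\frac{\partial}{\partial f}\lim_{N\to\infty}\frac{[\Delta F(f)-\Delta F(f_0)]}N ,
\end{equation}
taken at fixed $f_0$. For $\kappa>0$, the mean extension per chain converges to $L(1-\Delta_{MS}+\Delta_{XL})$. The definition (\ref{def}) remains meaningful at $\kappa=0$.

\emph{General result.} Let $Q$ be the gel fraction, the largest root of $Q=1-e^{-\mu^2Q}$. Give a chain $m$ links into the gel, where $m$ is Poisson with mean $\mu^2Q$, at independent uniform heights $s_j$. Each link carries a pair $(\xi_j^2,\zeta_j)$, drawn independently from a law ${\cal P}_{s_j}$. The laws ${\cal P}_s$ are the limit of the following iteration, started from $\xi^2=\zeta=0$ and with $m$ conditioned to be at least one:
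\begin{equation}\label{rec}
\begin{aligned}
\xi^2(s)&=\min_{\sum_jJ_j=1}\Big(\sum_j\big(g^{-1}+\xi_j^2\big)J_j^2+R\big\{\delta_s-\textstyle\sum_jJ_j\delta_{s_j}\big\}\Big),\\
\zeta(s)&=\sum_j\zeta_jJ_j^2+R_{b^0}\big\{\delta_s-\textstyle\sum_jJ_j\delta_{s_j}\big\}.
\end{aligned}
\end{equation}
The second line is evaluated at the minimizer of the first. The quantity $T\xi^2(s)$ is the squared localization length at height $s$.

Now regard $R_w(s_j,s_k)$ as $m\times m$ matrices, and put $K=R+\diag(g^{-1}+\xi_j^2)$. Let $G$ be the inverse of the quadratic form $K$ on the subspace $\sum_jJ_j=0$, with $G=0$ for $m\le1$. Our main result is
\begin{equation}\label{main}
\boxed{\;\Delta_{XL}=\frac{DT}{2L}\,(f_0-f)\,\Phi,\qquad \Phi=\Big[\tr R_b\,G\,\big(R_{b^0}+\diag\zeta_j\big)\,G\Big].\;}
\end{equation}
It holds for all $\mu^2$, all $\kappa\ge0$ and all $0<g<\infty$, and it does not depend on $A$ or $\lambda$.

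The factor $\Phi$ vanishes for $\mu^2\le1$ and is positive above the gel point. Cross-links therefore always pull the extension towards its value at preparation. The zero at $f=f_0$ can be checked directly. For $\lambda=\mu^2T$, the thermal and disorder averages at $f_0$ together reproduce the ideal melt, for every $N$.

\emph{Loops.} The number of independent loops per chain is
\begin{equation}\label{beta}
\beta=\mu^2Q-Q-\tfrac12\mu^2Q^2 .
\end{equation}
It behaves as $\frac23\epsilon^3$ near the gel point and as $\mu^2/2$ at high density. We find the bound
\begin{equation}\label{bound}
\Phi\le\sum_{n=1}^{\beta}b_nb_n^0\le\min\Big(\frac{\beta}{ff_0},\,\Phi_\infty\Big),\qquad \Phi_\infty=\sum_{n=1}^\infty b_nb_n^0 .
\end{equation}
For non-integer $\beta$, the last term of the sum is counted with the corresponding fraction. In this sense each loop freezes at most one mode. For flexible chains with hard links the bound is attained:
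\begin{equation}\label{hard}
\Delta_{XL}=\frac{DT\beta}{2L}\Big(\frac1f-\frac1{f_0}\Big)\qquad(\kappa=0,\ g\to\infty,\ \text{any }\mu^2).
\end{equation}

\emph{Near the gel point.} The mean compliance of one link and one chain in series is
\begin{equation}\label{h}
h(f)=\frac1g+\frac2L\sum_{n\ge1}\frac1{\Lambda_n}=\frac1g+\frac Lf\Big(\frac13-\frac{\coth\sqrt x}{\sqrt x}+\frac1x\Big).
\end{equation}
In terms of it, the network obeys a law of the same form as Eq.~(\ref{toy}):
\begin{equation}\label{gel}
\Delta_{XL}=\frac{D\epsilon^3T}{3L}\,\frac{-h'(f)}{h(f)}\left(1-\frac{h(f_0)}{h(f)}\right)+O(\epsilon^{7/2}).
\end{equation}
This covers the whole crossover from rods to flexible chains. At $\kappa=0$ its leading term is
\begin{equation}
\frac{D\epsilon^3}{3}\,\frac{T}{fL+3f^2/g}\left(1-\frac{1/g+L/3f_0}{1/g+L/3f}\right).
\end{equation}
The first term is Eq.~(\ref{BUZ}). The second is the slack frozen in at preparation.

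The second term is absent from Ref.~\cite{BUZ} because the same force is used there in the link distribution and in the measurement, so the derivative acts on both. Along the line $f_0=f$, the frozen-in energy has the constant value $DT\beta/2$ per chain and drops out. For hard links and $\kappa=0$ the missing term does not depend on $f$, so in that case the differential compliance of Ref.~\cite{BUZ} is unchanged.

\emph{Many links.} Put $\gamma=\mu^2g/L$. A chain in a harmonic cage of stiffness $\gamma$ per unit length, as in the tube model of Warner and Edwards \cite{WE}, has about $n_*=\sum_{n\ge0}\gamma/(\Lambda_n+\gamma)$ frozen modes, with $\Lambda_0=0$. This picture becomes exact when there are many links per frozen mode. Whenever $\alpha=4n_*/\mu^2\le1$,
\begin{equation}\label{cage}
\bigg|\Phi-\sum_{n\ge1}b_nb_n^0\Big(\frac{\gamma}{\Lambda_n+\gamma}\Big)^2\bigg|\le C\,n_*\Big(\frac{\sqrt\alpha}{ff_0+\kappa\gamma}+\frac{\alpha^2}{ff_0}\Big),
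\end{equation}
where $C$ depends only on $f/f_0$. As $\mu^2\to\infty$ we find four regimes:
\begin{align}
\kappa=0,\ g\to\infty\text{ first}:&& \Phi&\simeq\frac{\mu^2}{2ff_0},\label{r1}\\
\kappa=0,\ g\text{ fixed}:&& \Phi&\simeq\frac{L}{4ff_0}\sqrt{\frac\gamma f},\label{r2}\\
\kappa>0,\ g\text{ fixed}:&& \Phi_\infty-\Phi&\simeq\frac{7L}{8\sqrt2}\,\kappa^{-5/4}\gamma^{-3/4},\label{r3}\\
\kappa>0,\ g\ge\kappa\mu^6/L^3:&& \Phi_\infty-\Phi&\asymp\frac{L^4}{\kappa^2\mu^6}.\label{r4}
\end{align}
Here $\simeq$ means that the ratio tends to one, and $\asymp$ means that it stays between two positive constants.

The conjectured linear growth with $\mu^2$ thus holds only in case (\ref{r1}). Compliant links reduce it to a square root of $\mu^2$, and any bending rigidity makes $\Delta_{XL}$ saturate. In the latter case the natural observable is the strain relative to the prepared state,
\begin{equation}
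\frac{[\langle z\rangle_f]-[\langle z\rangle_{f_0}]}{L}=\frac{f-f_0}{\cal Y},\qquad \frac1{\cal Y}=\frac{DT}{2L}(\Phi_\infty-\Phi).
\end{equation}
For fixed $g$ the dense network is Hookean, with modulus ${\cal Y}\simeq16\sqrt2\,\kappa^{5/4}\gamma^{3/4}/(7DT)$. For hard links, ${\cal Y}\asymp\kappa^2\mu^6/(DTL^3)$. This is the scaling that MacKintosh, K\"as and Janmey \cite{MKJ} obtained for a single segment, here of length $L/\mu^2$. We obtain it without assuming that the link positions are fixed or move affinely.

\section{Conclusions-Outlook}

Equation (\ref{main}) gives the tensile response of a random network of aligned chains from the gel point to the dense limit. The suppression of thermal undulations is opposed by the slack frozen into the loops, and the two balance at the preparation force. Cross-links reduce the compliance at that force, but they shorten the bundle when it is pulled harder.

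The result assumes weak bending, at both $f$ and $f_0$, and high areal density. It does not describe critical fluctuations near the gel point at finite density. Other open problems are the prefactor in Eq.~(\ref{r4}) and links between different heights, which transfer tension from chain to chain.

\section{Appendix}

Parts 1--4 derive Eq.~(\ref{main}), and Parts 5--8 derive its consequences. Without ${\cal H}_{\rm ev}$ the Cartesian components decouple, so we treat one of them and multiply by $D$ at the end. Constants $C$ never depend on $N$, and in Parts 6--8 they do not depend on $\mu$.

\subsection*{1. A fixed network}

Until Part 4 we omit ${\cal H}_{\rm ev}$ from the measurement, which defines the phantom network. Let $(\nabla c)_e=c_{i_e}-c_{j_e}$ and $(Ev)_e=v_{i_e}(s_e)-v_{j_e}(s_e)$. Regard $\Lambda$, $b$ and $b^0$ as diagonal operators on the shapes of all chains, and define the $M\times M$ matrices
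\begin{equation}
S=g^{-1}+E\Lambda^{-1}E^T,\qquad S_w=E\,w\Lambda^{-1}E^T\quad(w=b,b^0),\qquad S^0=S|_{f=f_0}.
\end{equation}
Then $S_b=-\partial_fS$ and $S-S^0=(f_0-f)S_{b^0}$. If $d_i$ is the number of links on chain $i$ and $\omega_e=C(d_{i_e}+d_{j_e})$, we have
\begin{equation}\label{ineq}
g^{-1}\le S\le\diag\omega_e,\qquad S_b\le S/f,\qquad S_{b^0}\le S/f_0,\qquad S^0\le CS .
\end{equation}

Let $\eta_e$ be the extension of link $e$ when it was formed, and put $y=Ev^0-\eta$. If the centres have moved by $c$ since then and the shapes are $v$, the link extensions are $\nabla c+Ev-y$. Integrating over $v$ and then over $c$ gives, up to a constant independent of $f$,
\begin{equation}
\begin{aligned}
\Delta F_{\rm ph}&=\frac T2\ln\det S+\frac T2\ln{\det}'(\nabla^TS^{-1}\nabla)+\frac12y^T\Pi y,\\
\Pi&=S^{-1}-S^{-1}\nabla(\nabla^TS^{-1}\nabla)^+\nabla^TS^{-1}.
\end{aligned}
\end{equation}
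The prime omits the translations of whole clusters, and $+$ denotes the pseudo-inverse. The vector $J=\Pi y$ solves
\begin{equation}\label{kirch}
SJ+\nabla c=y,\qquad\nabla^TJ=0 .
\end{equation}
We call a vector on the links a current, with energy $\|J\|^2=J^TSJ$, and a loop current if $\nabla^TJ=0$. The Euclidean norm is written $|J|$. The rank of $\Pi$ is the number of independent loops, ${\cal B}=M-N+(\text{number of clusters})$. From $\Pi S\Pi=\Pi$ and $\partial_f\Pi=\Pi S_b\Pi$ we obtain
\begin{equation}\label{dF}
-\partial_f\Delta F_{\rm ph}=\frac T2\tr\Pi S_b-\frac12J^TS_bJ .
\end{equation}

A thermal configuration can be sampled as follows. Draw fresh ideal shapes $v'$ at force $f$ and Gaussian extensions $\eta'$ of variance $a^2$, so that $y'=Ev'-\eta'$ has covariance $TS$. Solve Eq.~(\ref{kirch}) with $y-y'$ in place of $y$, set $v=v'+\Lambda^{-1}E^TJ$, and translate each cluster at random. By Gaussian conditioning, $(c,v)$ then has the Gibbs distribution. In particular, the shapes have covariance $T\Lambda^{-1/2}(1-W)\Lambda^{-1/2}$, where
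\begin{equation}
W=\Lambda^{-1/2}E^T\Pi E\Lambda^{-1/2},\qquad 0\le W\le1,\qquad{\rm rank}\,W\le{\cal B}.
\end{equation}

Suppose that $y$, given the graph and the heights, were Gaussian with covariance $TS^0$. The mean of Eq.~(\ref{dF}) would then be
\begin{equation}\label{mean}
\frac T2\tr S_b\Pi(S-S^0)\Pi=\frac T2(f_0-f)\tr WbWb^0 .
\end{equation}
In fact $y$ is correlated with the graph, since its sum around any loop is a lattice vector. Parts 2 and 3 show that this does not affect the limit.

\subsection*{2. Structure of the network}

Up to a constant, ${\cal H}_{\rm ev}=\lambda\,{\cal U}$, with
\begin{equation}
{\cal U}=\frac N2\sum_{{\bf k}\ne0}e^{-a^2k^2/2}\int_0^L\frac{ds}L|\rho_{\bf k}(s)|^2,\qquad\rho_{\bf k}(s)=\frac1N\sum_ie^{i{\bf k}\cdot{\bf r}_i(s)} .
\end{equation}
We have $0\le{\cal U}\le CN$, and the mean of ${\cal U}$ in the ideal melt is $O(1)$. By Jensen's inequality, a melt with nonnegative repulsion therefore has a bounded probability density relative to the ideal melt, and its free energy differs by $O(1)$. Convergence in mean carries over, so it suffices to prepare the network from independent ideal chains.

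Integrate the rate (\ref{rate}) over the uniform position of chain $j$ and sum over ${\bf t}$. This leaves $\mu^2ds/(NL)$ times a normalized Gaussian in $\eta$, whatever the two shapes are. Exploring links outwards from a random chain, we find that its neighbourhood converges to a Galton--Watson tree with Poisson($\mu^2$) offspring. The tree carries independent marks: uniform heights, ideal shapes $v^0$, and Gaussian extensions $\eta$. The root position ${\bf c}^0$ is uniform and independent of these.

Two random chains have asymptotically independent neighbourhoods, and all moments of degrees and marks are bounded. Hence the average over chains of a local function of polynomial growth converges to its tree expectation. Counting links and clusters in this way gives ${\cal B}/N\to\beta$. The use of such local limits for Laplacian determinants is due to Lyons \cite{Lyons}.

We need one global property. The network is an inhomogeneous random graph with a bounded, continuous, positive kernel, in which every type of vertex has mean degree $\mu^2$. Theorems 3.1, 3.9 and 3.12 of Ref.~\cite{BJR}, which build on Ref.~\cite{LM}, give the following with probability tending to one. The largest cluster has $QN+o(N)$ chains and every other cluster has $o(N)$. For each $\theta>0$ there is $\theta'>0$ such that deleting any $\theta'N$ links leaves a cluster of at least $(Q-\theta)N$ chains.

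\emph{Lemma.} For each $\theta>0$ there is $C_\theta$ such that, with probability tending to one, every $u\in\mathbb R^N$ has the following property. After a suitable constant is subtracted on each cluster,
\begin{equation}\label{lemma}
|u_i|\le C_\theta\,|\nabla u|_1/N
\end{equation}
for all but $\theta N$ chains. Here $|\cdot|_1$ is the sum of absolute values.

\emph{Proof.} If $Q>0$, take $\theta<Q/4$ and subtract the median of $u$ on the largest cluster. Suppose that more than $2\theta N$ of its chains have $u_i>t$. Each level in $(0,t)$ then cuts it into two parts, both smaller than $(Q-\theta)N$, so more than $\theta'N$ links cross that level. Integrating over levels gives $t<|\nabla u|_1/(\theta'N)$. Negative values are treated in the same way.

Of the other chains, all but $\theta N$ lie in clusters of size at most some $k=k(\theta)$. Setting $u=0$ at one chain of each such cluster gives $\sum|u_i|\le k|\nabla u|_1$ over these clusters, and Markov's inequality applies. Renaming $\theta$ completes the proof. \hfill$\square$

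\subsection*{3. The limit $N\to\infty$}

\emph{Solution on the tree.} Currents of finite energy on the tree form a Hilbert space. Let ${\cal L}$ be the closed subspace with $\nabla^TJ=0$, and let $P$ be the orthogonal projector on it. For a current of finite energy, $J\cdot y=\sum_i(E^TJ)_i\cdot v_i^0-\sum_eJ_e\eta_e$ is a convergent sum of independent Gaussian variables. Let $\Pi_e\in{\cal L}$ represent the functional $J\mapsto J_e$. By Eq.~(\ref{ineq}), $\|\Pi_e\|^2\le g$.

An infinite tree almost surely carries a current of finite energy from the root to infinity. To construct one, assign to a link at depth $k$ the value $\mu^{-2k}$ times the martingale limit of the population below it. Generation $k$ then has mean energy $O(\mu^{-2k})$.

Let $I_i$ be the current of least energy with $\nabla^TI_i=\delta_i$. It is orthogonal to ${\cal L}$, so
\begin{equation}
\delta_e=P\delta_e+I_{i_e}-I_{j_e},\qquad P\delta_e=\sum_{e'}S_{ee'}\Pi_{e'} .
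\end{equation}
It follows that $\hat J_e=\Pi_e\cdot y$ and $\hat c_i=I_i\cdot y$ solve Eq.~(\ref{kirch}). On a finite tree we take $\hat J=0$ and let $\hat c$ be the solution with zero mean. Given the tree and the heights, $\hat J_e$ is Gaussian with variance at most $CTg$. Thus $\hat J$ and $\nabla\hat c=y-S\hat J$ have finite moments of all orders.

\emph{Transfer to the finite network.} Approximate $\hat J$ in $L^8$ by a bounded local function $\tilde J$. Clip $\hat c$ at a high level, which changes $\nabla\hat c$ little in $L^2$ by dominated convergence, and approximate the result by a bounded local function $\tilde c$. Evaluate both functions on the finite network, and put $\varrho=S\tilde J+\nabla\tilde c-y$. By Part 2, for any $\tau>0$ we can arrange that, with probability tending to one,
\begin{equation}
|\nabla^T\tilde J|^2\le\tau^2N,\qquad|\varrho|^2\le\tau^2N,\qquad\sum_e\omega_e^2\tilde J_e^4\le CN,
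\end{equation}
with $C$ independent of $\tau$.

Let $(J,c)$ be the exact solution, $u=\tilde c-c$ and $\sigma^2=\|\tilde J-J\|^2/N$. Since $\nabla u=\varrho-S(\tilde J-J)$, Eq.~(\ref{ineq}) gives
\begin{equation}\label{gradu}
\sum_e(\nabla u)_e^2/\omega_e\le CN(\tau+\sigma)^2,\qquad|\nabla u|_1\le CN(\tau+\sigma).
\end{equation}
Since $\nabla^TJ=0$, we also have
\begin{equation}
N\sigma^2=(\tilde J-J)\cdot\varrho-\tilde J\cdot\nabla u .
\end{equation}
The first term is at most $C\sigma\tau N$. For the second, shift $u$ as in the Lemma and write $u=u'+u''$, where $u'$ is $u$ clipped at the bound (\ref{lemma}). Then
\[
|\tilde J\cdot\nabla u'|\le|\nabla^T\tilde J|\,|u'|\le CC_\theta\,\tau(\tau+\sigma)N .
\]
The gradient $\nabla u''$ is no larger than $\nabla u$ on any link. It vanishes except on links touching $\theta N$ chains, and there are at most $(\theta N\sum_id_i^2)^{1/2}\le C\theta^{1/2}N$ of these. Two applications of the Cauchy--Schwarz inequality give $|\tilde J\cdot\nabla u''|\le C\theta^{1/8}(\tau+\sigma)N$. Altogether,
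\begin{equation}
\sigma^2\le C(\tau+\sigma)\big(\tau+C_\theta\tau+\theta^{1/8}\big).
\end{equation}
Choosing first $\theta$ and then $\tau$ small makes $\sigma$ arbitrarily small.

Hence $J^TS_bJ/N$ converges in probability to its tree expectation. It also converges in mean, because $J^TS_bJ\le g|y|^2/f$. The same holds with $S_b$ replaced by any local form bounded by $CS$. Moreover, Eqs.~(\ref{gradu}) and (\ref{lemma}) show that $c$ is close to $\tilde c$ on most chains, up to a constant on each cluster.

The argument used only the Lemma and the local limit. It therefore applies to any Gaussian $y$ built from independent chain and link variables with covariance at most $CS$. It also applies to the Erd\H{o}s--R\'enyi network, whose links form at the uniform rate $\mu^2ds/(NL)$. In particular, the true $y$ and a resampled $y$ of covariance $TS^0$ give the same limit, and the covariance $TS$ gives the limit of $T\tr\Pi S_b/N$. This justifies Eq.~(\ref{mean}) for $N\to\infty$. It proves the first part of Eq.~(\ref{main}) for the phantom network, with
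\begin{equation}\label{trace}
\Phi=\lim_{N\to\infty}\frac1N\big[\tr WbWb^0\big]=\lim_{N\to\infty}\frac1N\big[\tr S_b\Pi S_{b^0}\Pi\big].
\end{equation}
From Part 5 on, we evaluate this limit on the Erd\H{o}s--R\'enyi network.

\emph{The tree expectation.} A current in ${\cal L}$ vanishes on links that lead into finite branches. The number $m$ of remaining links at the root is Poisson with mean $\mu^2Q$. Let $\xi_j^2$ be the least energy of a unit current that enters branch $j$ at height $s_j$, not counting the link itself. Let $\zeta_j$ be the value of the form $S_{b^0}$ on that current. Splitting the current at its first chain gives Eq.~(\ref{rec}).

The $k$th iterate of Eq.~(\ref{rec}) treats generation $k$ as a sink. The corresponding minimal energies increase and are bounded by the true minimum. Any weak limit of the minimizers is a unit current of no greater energy, so they converge to the true minimizer in norm, as usual for wired currents \cite{LP}. Both $\xi^2$ and $\zeta$ therefore converge.

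Among currents in ${\cal L}$ with given values $J_j$ on the links of the root, the least energy is $J^TKJ$. The minimizers are exactly the linear combinations of the $\Pi_j$. The Gram matrix of the $\Pi_j$ is thus $G$ in the form $S$, and $G(R_{b^0}+\diag\zeta_j)G$ in the form $S_{b^0}$. The latter is the covariance of $\hat J$ at the root when $y$ has covariance $S_{b^0}$. Since $S_b$ is a sum of the single-chain forms $R_b$, Eq.~(\ref{trace}) equals the expression for $\Phi$ in Eq.~(\ref{main}).

\subsection*{4. Excluded volume}

By Jensen's inequality, restoring $\lambda\,{\cal U}$ raises the free energy by an amount between $0$ and $\lambda\langle{\cal U}\rangle_{\rm ph}$. This is $o(N)$ on average if $\rho_{\bf k}(s)\to0$ in probability for each ${\bf k}\neq0$ and each $s$. We check this with the thermal sample of Part 1.

Clusters of size $o(N)$ are translated independently, so the mean square of their contribution to $\rho_{\bf k}$ tends to zero. In the largest cluster, Part 3 shows that ${\bf r}_i(s)$ equals ${\bf c}^0_i$ plus a local function of the marks, up to a common translation and an error that is small for most chains. Membership in that cluster is approximated by the local event of lying in a cluster larger than a fixed size. The resulting tree expectation of $e^{i{\bf k}\cdot{\bf r}}$ vanishes, because ${\bf c}^0$ is uniform and independent of the marks.

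The limit in Eq.~(\ref{def}) is therefore that of the phantom network, obtained by integrating Eq.~(\ref{dF}). By Eq.~(\ref{ineq}), the averages in Eq.~(\ref{trace}) are locally Lipschitz in $f$, uniformly in $N$, so $\Phi$ is continuous. This proves Eq.~(\ref{main}). For $\kappa>0$ the total free energy is concave in $f$, so its derivative converges as well, and with it the mean extension.

\subsection*{5. The loop bound and hard links}

The trace in Eq.~(\ref{trace}) is the sum of the squared singular values $\varsigma_k^2$ of $(b^0)^{1/2}Wb^{1/2}$. Horn's inequality \cite{Horn} bounds it by $\sum_k\varsigma_k(b^0)\varsigma_k(W)^2\varsigma_k(b)$, with singular values in decreasing order. At most ${\cal B}$ of the $\varsigma_k(W)$ are nonzero, and none exceeds one. Each $b_n$ has multiplicity $N$, so Eq.~(\ref{bound}) follows.

For $\kappa=0$ the trace is $\tr W^2/(ff_0)$. From $\tr W={\cal B}-\tr\Pi/g$ we get
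\[
{\cal B}-2\tr\Pi/g\le\tr W^2\le{\cal B}.
\]
The energy of a chain is now $1/f$ times the integral of the squared current running along it. If $l_e$ is the distance from link $e$ to the nearest other link on chain $i_e$, a loop current has energy at least $J_e^2(1/g+l_e/2f)$. Hence $\Pi_{ee}/g\le(1+gl_e/2f)^{-1}$. The mean of this bound vanishes as $g\to\infty$, which gives Eqs.~(\ref{hard}) and (\ref{r1}).

\subsection*{6. Near the gel point}

Loop currents live on the 2-core of the graph, and only $o(N)$ loops lie outside the largest cluster. We use Theorem 1 of Ref.~\cite{DLP}, according to which properties that hold with high probability in the following model also hold for the 2-core of that cluster. Give $N$ vertices independent Poisson degrees of mean $\mu^2Q+o(1)$, conditioned only on parity. Keep those of degree at least three and join them at random. Replace each edge $p$ by a strand of $\ell_p$ links, where the $\ell_p$ are independent and geometric with parameter $1-\mu^2(1-Q)\simeq\epsilon$. There are $O(\epsilon^3)N$ strands, and $[\ell_p^{-1/2}]=O(\epsilon^{1/2})$.

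For independent uniform $s$ and $s'$, let $h_w$ be the mean of $R_w\{\delta_s-\delta_{s'}\}$, where $w=b,b^0$. The mean of $g^{-1}+R\{\delta_s-\delta_{s'}\}$ is the function $h$ of Eq.~(\ref{h}). Thus $h_b=-h'(f)$ and $(f_0-f)h_{b^0}=h(f)-h(f_0)$.

Consider the form $S_w-(h_w/h)S$ on loop currents, which have a constant value $J_p$ along each strand. Pair each interior chain of a strand with one adjacent link. Each pair contributes $J_p^2$ times a bounded variable of zero mean, and only neighbouring variables are correlated. One link per strand is left over. A branching chain of degree $d$ contributes at most $Cd\sum J_p^2$, summed over the strands that meet it. The form therefore lies between $\pm\sum_p\Gamma_pJ_p^2$, where the mean of $\Gamma_p$ over the heights is at most $C(\sqrt{\ell_p}+d_p+d_p')$. Here $d_p$ and $d_p'$ are the degrees at the ends of the strand.

Since $J_p^2\le g\|J\|^2/\ell_p$, the operator that represents this form in the energy scalar product has trace norm at most $g\sum_p\Gamma_p/\ell_p$. By the law of large numbers this is $O(\epsilon^{7/2})N$. Equation (\ref{trace}) is the trace of the product of the two bounded operators that represent $S_b$ and $S_{b^0}$ on a space of dimension ${\cal B}$. Hence
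\[
\Phi=\beta\,h_bh_{b^0}/h^2+O(\epsilon^{7/2}).
\]
With $\beta=\frac23\epsilon^3+O(\epsilon^4)$, this is Eq.~(\ref{gel}).

\subsection*{7. Many links}

We now include the modes $n=0$, on which we set $\Lambda=b=b^0=0$ and $W=1$. Define
\begin{equation}
\bar W=\frac\gamma{\Lambda+\gamma},\qquad\Theta=(1-\bar W)^{1/2},\qquad
X=\sum_e\chi_e\chi_e^T-\bar W,
\end{equation}
where $\chi_e=\sqrt g\,(\Lambda+\gamma)^{-1/2}(\delta_{i_e,s_e}-\delta_{j_e,s_e})$. The Hessian of the phantom energy is $(\Lambda+\gamma)^{1/2}(1+X)(\Lambda+\gamma)^{1/2}$. The covariance found in Part 1 therefore gives
\[
1-W=\Theta(1+X)^+\Theta .
\]

We have $|\chi_e|^2\le\alpha$ and $\tr\bar W^2\le\tr\bar W=n_*N$. The mean of $\sum_e\chi_e\chi_e^T$ is $\bar W$, apart from a term of trace $n_*$ that acts on motions common to all chains. The moment formulas for a centred Poisson sum give
\begin{equation}
[\tr X^2]\le\alpha n_*N+o(N),\qquad[\tr X^4]\le(3\alpha^2+\alpha^3)n_*N+o(N).
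\end{equation}
The second bound collects the three pairings and the fourth cumulant.

Replace the eigenvalues of $X$ below $-1/2$ by $-1/2$. This changes $W$ by an operator of bounded norm and of rank at most $16\tr X^4$. It therefore changes $\Phi$ by at most $C\alpha^2n_*/(ff_0)$. The modified $W$ equals $\bar W-\Theta Y\Theta$ with $\tr Y^2\le4\tr X^2$, and the trace in Eq.~(\ref{trace}) becomes
\begin{equation}
\tr\bar W^2bb^0-2\tr Y\Theta^2\bar Wbb^0+\tr Y\Theta^2b\,Y\Theta^2b^0 .
\end{equation}
Now $\Theta^2bb^0\le2/(ff_0+\kappa\gamma)$, and $b_n/b_n^0$ lies between $1$ and $f_0/f$. By the Cauchy--Schwarz inequality, the last two terms have mean at most $C(\sqrt\alpha+\alpha)n_*N/(ff_0+\kappa\gamma)$. This proves Eq.~(\ref{cage}).

For fixed $g$ and $\kappa=0$ we have $n_*=O(\mu)$, and the error in Eq.~(\ref{cage}) is $O(\mu^{1/2})$. The mode sum is a Riemann sum for $\int_0^\infty du\,(1+u^2)^{-2}=\pi/4$, which gives Eq.~(\ref{r2}). For fixed $g$ and $\kappa>0$ we have $n_*=O(\mu^{1/2})$, and the error is $O(\mu^{-9/4})$. The difference between $\Phi_\infty$ and the mode sum is
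\begin{equation}
\sum_{n\ge1}b_nb_n^0\,\frac{\Lambda_n(\Lambda_n+2\gamma)}{(\Lambda_n+\gamma)^2}\simeq\frac{L}{\pi\kappa^{5/4}\gamma^{3/4}}\int_0^\infty du\,\frac{u^4+2}{(u^4+1)^2}.
\end{equation}
This is of order $\mu^{-3/2}$, and the integral equals $7\pi/(8\sqrt2)$. Equation (\ref{r3}) follows.

\subsection*{8. Hard links between semiflexible chains}

The lower bound in Eq.~(\ref{r4}) follows from Eq.~(\ref{bound}), since $\Phi_\infty-\Phi\ge\sum_{n>\beta+1}b_nb_n^0$ and $\beta\le\mu^2/2$.

For the upper bound, put $U=1-W$ on the shapes. Since $\Lambda bb^0\le1/\kappa$,
\begin{equation}
\Phi_\infty-\Phi=\lim\frac1N\big[2\tr Ubb^0-\tr UbUb^0\big]\le\frac2\kappa\lim\frac1N\big[\tr U\Lambda^{-1}\big].
\end{equation}
The last limit is the mean integrated variance of the shape of a chain, divided by $T$. By Part 3, the root of the tree behaves as a chain held by springs of compliance $g^{-1}+\xi_j^2$. If $m\ge1$, the minimum in Eq.~(\ref{rec}) is its compliance at height $s$. The limit is therefore at most $L\sup_s[\xi^2(s)]+e^{-\mu^2Q}L^4/(90\kappa)$, where the second term accounts for $m=0$.

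We bound $\xi^2(s)$ with a trial current. Reflect the link positions at both ends and continue them with period $2L$. Suppose $m\ge4$. For $k=1,\dots,4$, take the weights that interpolate linearly at $s$ between the $k$th point on its left and the $k$th point on its right. Let $J$ be the average of these four sets of weights. A link occurs at most twice among the eight points, so $J_j\le1/2$ and $\sum_jJ_j^2\le1/2$.

If the eight points span a length $\ell$, the squared interpolation error of a shape $v$ is at most $2\ell^3\int_0^Lv''^2ds$. By duality, $R\{\delta_s-\sum_jJ_j\delta_{s_j}\}\le2\ell^3/\kappa$. For large $\mu$ we have $[\ell^3]\le CL^3/\mu^6$. In the exponentially rare case $m<4$ we use a single link, at a chain energy of at most $CL^3/\kappa$.

The trial current depends only on the heights. For large $\mu$, the quantity $\bar\xi_k^2=\sup_s[\xi^2(s)]$ at the $k$th iteration thus obeys
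\begin{equation}
\bar\xi^2_{k+1}\le\tfrac34\big(\bar\xi_k^2+g^{-1}\big)+\frac{CL^3}{\kappa\mu^6},\qquad\bar\xi_0^2=0 .
\end{equation}
By monotone convergence, $\sup_s[\xi^2(s)]\le3/g+4CL^3/(\kappa\mu^6)$. For $g\ge\kappa\mu^6/L^3$ this gives the upper bound in Eq.~(\ref{r4}).

\begin{thebibliography}{99}
\bibitem{MS} J. F. Marko and E. D. Siggia, Macromolecules {\bf 28}, 8759 (1995).
\bibitem{BUZ} P. Benetatos, S. Ulrich and A. Zippelius, New J. Phys. {\bf 14}, 115011 (2012); arXiv:1205.0285.
\bibitem{NB} G. Noh and P. Benetatos, arXiv:2511.19530 (2025).
\bibitem{HWBZ} A. von der Heydt, D. Wilkin, P. Benetatos and A. Zippelius, Phys. Rev. E {\bf 88}, 032701 (2013); arXiv:1305.1049.
\bibitem{UZB} S. Ulrich, A. Zippelius and P. Benetatos, Phys. Rev. E {\bf 81}, 021802 (2010).
\bibitem{Flory} P. J. Flory, Proc. R. Soc. London A {\bf 351}, 351 (1976).
\bibitem{UMGZ} S. Ulrich, X. Mao, P. M. Goldbart and A. Zippelius, Europhys. Lett. {\bf 76}, 677 (2006).
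\bibitem{Cavity} X. Mao, P. M. Goldbart, M. M\'ezard and M. Weigt, Phys. Rev. Lett. {\bf 95}, 148302 (2005).
\bibitem{DE} R. T. Deam and S. F. Edwards, Phil. Trans. R. Soc. London A {\bf 280}, 317 (1976).
\bibitem{Xing} X. Xing, B.-S. Lu, F. Ye and P. M. Goldbart, New J. Phys. {\bf 15}, 085017 (2013); arXiv:1305.0718.
\bibitem{WE} M. Warner and S. F. Edwards, J. Phys. A {\bf 11}, 1649 (1978).
\bibitem{MKJ} F. C. MacKintosh, J. K\"as and P. A. Janmey, Phys. Rev. Lett. {\bf 75}, 4425 (1995).
\bibitem{Lyons} R. Lyons, Combin. Probab. Comput. {\bf 14}, 491 (2005).
\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, Random Struct. Algorithms {\bf 31}, 3 (2007); arXiv:math/0504589.
\bibitem{LM} M. J. Luczak and C. McDiarmid, Random Struct. Algorithms {\bf 18}, 31 (2001).
\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks} (Cambridge University Press, 2016).
\bibitem{Horn} A. Horn, Proc. Natl. Acad. Sci. USA {\bf 36}, 374 (1950).
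\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, European J. Combin. {\bf 35}, 155 (2014); arXiv:1202.6112.
\end{thebibliography}

\end{document}
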